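\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Mbar}{\overline{\mathbf{M}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\title{Stable maps of degree three via partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem and Moon factored the birational map from the quasi-map space
$\PP(\mathrm{Sym}^3\CC^2\otimes\CC^n)\git SL(2)$ to the Kontsevich space
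$\Mbar_{0,0}(\PP^{n-1},3)$ into three blow-ups and two blow-downs, and
determined the five centers. We give a short proof of their theorem.
Once a hyperplane is chosen, partial fractions identify open subsets of
the two spaces with $(A\times H^3)/S_3$ and $(A\times\tH^3)/S_3$. Here
$A$ is an affine space, $H$ is a vector space and $\tH$ is its blow-up at
the origin. The factorization then comes from blowing up seven ideals in
two different orders, and the centers are read off from the same charts.
\end{abstract}
\maketitle

\section{Introduction}

A map from $\PP^1$ to projective space can degenerate by acquiring base
points or by breaking into components. The first kind of degeneration
leads to a compactification by geometric invariant theory (GIT), and the
second to Kontsevich's space of stable maps. In degree three, Kiem and
Moon \cite{KM} connected the two compactifications by explicit blow-ups
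and blow-downs. The purpose of this paper is to prove their theorem by an
elementary argument.

Fix $n\ge2$, and let $\bP_0$ be the $SL(2)$-stable locus in the space
$\bP=\PP(\mathrm{Sym}^3\CC^2\otimes\CC^n)$ of $n$-tuples of binary cubics.
A tuple without common zeros, or \emph{base points}, is a map
$\PP^1\to\PP^{n-1}$ of degree three. This defines a birational map
\[
\bar\psi_0:\bP\git SL(2)=\bP_0/SL(2)\dashrightarrow\Mbar_{0,0}(\PP^{n-1},3).
\]

\begin{theo}[{\cite[Theorem 1.2]{KM}}]\label{main}
There are equivariant blow-ups of smooth quasi-projective
$SL(2)$-varieties along smooth centers
\[
\bP_0\xleftarrow{\ \pi_1\ }\bP_1\xleftarrow{\ \pi_2\ }\bP_2
\xleftarrow{\ \pi_3\ }\bP_3\xrightarrow{\ \pi_4\ }\bP_4
\xrightarrow{\ \pi_5\ }\bP_5
\]
such that $\bar\psi_0$ induces an isomorphism
$\bP_5/SL(2)\cong\Mbar_{0,0}(\PP^{n-1},3)$. Thus $\bar\psi_0$ factors into
three blow-ups and then two blow-downs. The quotients of the centers of
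$\pi_1,\dots,\pi_5$ are, in this order,
\begin{enumerate}
\item $\PP^{n-1}$;
\item $\Mbar_{0,2}(\PP^{n-1},1)/S_2$, with $S_2$ permuting the markings;
\item the blow-up of $\Mbar_{0,1}(\PP^{n-1},2)$ along the locus where the
domain has three irreducible components;
\item the quotient by $S_2$ of a $(\PP^{n-2})^2$-bundle over
$\Mbar_{0,2}(\PP^{n-1},1)$;
\item a $(\PP^{n-2})^3/S_3$-bundle over $\PP^{n-1}$.
\end{enumerate}
For $n=2$, the map $\bar\psi_0$ is an isomorphism.
\end{theo}

The blow-ups $\pi_1,\pi_2,\pi_3$ are those of \cite{KM}. Their centers are
the proper transforms of the loci $\Sigma^3\subset\Sigma^2\subset\Sigma^1$,
where $\Sigma^k\subset\bP_0$ is the reduced locus of tuples with at least
$k$ base points. We construct the other end of the sequence directly, so
that no divisor has to be contracted.

\begin{theo}\label{one}
The variety $\bP_5$ is the blow-up of $\bP_0$ along $\Sigma^1$.
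\end{theo}

The spaces therefore fit into a commutative diagram
\[
\xymatrix{
\bP_3\ar[r]^{\pi_3}\ar[d]_{\pi_4}&\bP_2\ar[r]^{\pi_2}&\bP_1\ar[d]^{\pi_1}\\
\bP_4\ar[r]^{\pi_5}&\bP_5\ar[r]\ar[d]&\bP_0\ar[d]\\
&\Mbar_{0,0}(\PP^{n-1},3)\ar[r]^-{\bar\psi_0^{-1}}&\bP_0/SL(2).}
\]

Here is the idea. A general hyperplane $\PP H\subset\PP^{n-1}$ pulls back
to three distinct points of $\PP^1$, which we move to fixed positions
$a_1,a_2,a_3$. In the affine space $A=\PP^{n-1}-\PP H$ the map becomes
\begin{equation}\label{pf}
f(t)=w+\frac{v_1}{t-a_1}+\frac{v_2}{t-a_2}+\frac{v_3}{t-a_3},
\qquad w\in A,\quad v_i\in H.
\end{equation}
When the residue $v_i$ tends to zero, the tuple acquires a base point at
$a_i$, while the stable map acquires a line in the limiting direction of
$v_i$. So passing from tuples to stable maps replaces each copy of $H$ by
its blow-up at the origin. We factor this local map in \S3 and prove both
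theorems in \S4.

The proof in \cite{KM} computes the normal cones of the strata and modifies
the universal family three times. It then contracts two divisors
analytically and checks bijectivity case by case, with part of the
verification omitted. The centers are identified there by variation of
GIT and the degree two theorem. None of these steps is needed here, and we
use no result of \cite{KM}.

Several ideas below come from earlier work. Rigidifying stable maps by
hyperplane sections is the method of Fulton and Pandharipande \cite{FP}.
The closest precedent for our charts is due to Behrend and O'Halloran
\cite[\S3]{BO}. By adding maps of degree one, they present an open substack
of the space of degree $d$ stable maps as the $S_d$-quotient of a vector
bundle over $\Mbar_{0,d}$. Proposition \ref{chart} is a version of their
construction with three distinguished points, in which markings are
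allowed and the curve may meet the hyperplane anywhere. Parker \cite{Pa}
showed that $\bar\psi_0^{-1}$ is a morphism, in every odd degree. Using the
intermediate spaces of Musta\c{t}\v{a} and Musta\c{t}\v{a} \cite{MM}, he
factored it into weighted blow-ups along local embeddings. Theorem
\ref{one} is an explicit form of this in degree three. Finally, the local
factorization in \S3 is the one found in \cite[\S4]{KM}. Our proof of it by
products of ideals follows Li's treatment \cite{Li} of the wonderful models
of De Concini and Procesi \cite{DP}. What we add is the observation that
\eqref{pf} is also a slice for the GIT quotient, and that the whole
theorem, including all five centers, can be seen on this slice.

\section{Preliminaries}

We work over $\CC$. Write $V=\CC^n$, so that $\PP V=\PP^{n-1}$ is the space
of lines in $V$. The group $SL(2)$ acts on $\bP$ through $G=PGL(2)$, and we
take quotients by $G$ from now on.

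\subsection{Kontsevich spaces}
For $0\le k\le3$, let $\cM_k$ be the stack of genus zero stable maps to
$\PP V$ of degree $3-k$ with $k$ marked points. Stability means that every
contracted component has at least three nodes or marked points. The stack
$\cM_k$ is a smooth proper Deligne--Mumford stack, and its coarse space
\[
M_k=\Mbar_{0,k}(\PP^{n-1},3-k)
\]
is projective \cite{BM,FP}. Note that $M_3=\PP^{n-1}$, and that $S_3$ acts
trivially on it.

\subsection{Blow-ups and quotients}\label{prelim}
We use three standard properties of blow-ups.
\begin{itemize}
\item[(B1)] Blowing up an ideal $I$ and then the pull-back of an ideal $J$
is the same as blowing up $IJ$ \cite[Tag 080A]{St}. In particular,
invertible factors and repeated factors can be dropped.
\item[(B2)] The proper transform of a subvariety $Z$ under the blow-up of
$I$ is the blow-up of $Z$ along $I\cO_Z$ \cite[II.7.15]{Ha}.
\item[(B3)] Blow-ups and proper transforms commute with smooth base change.
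\end{itemize}

Let $Y$ be obtained from $\bP_0$ by blowing up invariant ideals. All its
points are stable for a suitable linearization
\cite[Proposition 2.18]{GIT}, so it has a geometric quotient $Y/G$, which
is projective over $\bP_0/G$. Suppose that $Y$ is smooth and that $Z$ is a
smooth invariant subvariety with ideal $I$. Then $(\Bl_ZY)/G$ is the
blow-up of $Y/G$ along the invariant part of $I^m$, for sufficiently
divisible $m$ \cite[Lemma 3.11]{Ki}. As in \cite{KM}, blow-ups of quotients
are understood in this orbifold sense, so the ideal downstairs need not be
radical. Likewise, the blow-up in Theorem \ref{main}(3) is the coarse space
of the blow-up of $\cM_1$.

\section{A local birational transformation}

Let $Z_1,\dots,Z_r$ be closed subvarieties of a smooth variety $X$. Call
them \emph{transversal} if, near each point, those passing through the
point are cut out by disjoint nonempty blocks of a system of local
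coordinates. For nonempty $S\subset\{1,\dots,r\}$, put
$Z_S=\bigcap_{i\in S}Z_i$ and let $I_S=\sum_{i\in S}I_i$ be its ideal. Set
$X^{[0]}=X$. For $0\le j<r$, let $X^{[j+1]}$ be the blow-up of $X^{[j]}$
along the proper transform of $\bigcup_{|S|=r-j}Z_S$. The next lemma is a
special case of the results of \cite{Li}, and we give a direct proof.

\begin{lemm}\label{trans}
Let $Z_1,\dots,Z_r$ be transversal and let $0\le j<r$. The proper
transforms in $X^{[j]}$ of the $Z_S$ with $|S|=r-j$ are smooth and
disjoint, and $X^{[j+1]}$ is the blow-up of $X$ along
$\prod_{|S|\ge r-j}I_S$.
\end{lemm}

\begin{proof}
Let $Z_i'$ be the proper transform of $Z_i$ in $X^{[j]}$. We show by
induction on $j$ that
\begin{itemize}
\item[(a)] the $Z_i'$ are transversal, and at most $r-j$ of them pass
through any point;
\item[(b)] for $|S|\le r-j$, the intersection $Z_S'$ is the proper
transform of $Z_S$, and $I_S\cO_{X^{[j]}}$ is the ideal of $Z_S'$ times an
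invertible ideal.
\end{itemize}
These imply that the center in $X^{[j]}$ is the disjoint union of the
smooth $Z_T'$ with $|T|=r-j$. The lemma then follows from (B1).

Both claims are clear for $j=0$. For the inductive step, work near a point
of one of the $Z_T'$, where the $Z_i'$ with $i\notin T$ are absent.
Consider the chart of the blow-up on which a coordinate $u$, from the block
of $Z_p'$ say, generates the exceptional ideal. Then $u$ and the ratios
$u'/u$, for the other coordinates $u'$ in the blocks, are part of a
coordinate system. The ideal of $Z_p'$ pulls back to $(u)$. For
$i\in T-\{p\}$, the ideal of $Z_i'$ pulls back to
\[
u\cdot(\,u'/u : u'\text{ in the block of }Z_i'\,).
\]
So the proper transform of $Z_p'$ misses the chart, and the others are cut
out by disjoint blocks of coordinates not containing $u$. This gives (a)
for $j+1$. It also shows that no intersection of the new proper transforms
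has a component in $\{u=0\}$. Summing the pulled back ideals over $i\in S$
now gives (b).
\end{proof}

Let $A$ be an affine space and $H$ a nonzero vector space. Let
\[
\tH=\{(L,v)\in\PP H\times H: v\in L\}
\]
be the blow-up of $H$ at the origin. For $0\le k\le3$, put
\[
Y_k=A\times\tH^{3-k},\qquad\text{with coordinates $w$ and $(L_i,v_i)$ for
$k<i\le3$.}
\]
We apply Lemma \ref{trans} to the two transversal triples
\[
Z_i=\{v_i=0\}\subset X_0:=A\times H^3,\qquad
D_i=\{v_i=0\}\subset X_5:=Y_0=A\times\tH^3 .
\]
Put $X_j=X_0^{[j]}$ for $j=1,2,3$, and $X_4=X_5^{[1]}$.

\begin{prop}\label{local}
The variety $X_5$ is the blow-up of $X_0$ along the reduced union
$Z_1\cup Z_2\cup Z_3$, and $X_3\cong X_5^{[2]}$ over $X_0$. The center of
each blow-up below is a disjoint union of smooth varieties indexed by the
$k$-element subsets of $\{1,2,3\}$. The one indexed by $\{1,\dots,k\}$ is
as follows.
\[
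\begin{array}{c|c|l}
\text{blow-up}&k&\text{component of the center}\\ \hline
X_1\to X_0&3&Y_3\\
X_2\to X_1&2&Y_2\\
X_3\to X_2&1&\Bl_{\{v_2=v_3=0\}}Y_1\\
X_3\to X_4&2&(\PP H)^2\times Y_2\\
X_4\to X_5&3&(\PP H)^3\times Y_3
\end{array}
\]
\end{prop}

\begin{proof}
The ideals $I_i$ of the $Z_i$ are generated by disjoint sets of variables,
so $I_1\cap I_2\cap I_3=I_1I_2I_3$. Blowing them up one after another gives
$X_5$, on which $I_S$ pulls back to the ideal of $D_S$. By Lemma
\ref{trans} and (B1), both $X_3$ and $X_5^{[2]}$ are the blow-up of $X_0$
along
\[
I_{123}\cdot I_{12}I_{13}I_{23}\cdot I_1I_2I_3 .
\]

Smoothness and disjointness of the components are part of Lemma
\ref{trans}. We compute them by (B2). First, $Z_{123}=A=Y_3$. On
$Z_{12}=A\times H$ the ideal $I_{123}$ restricts to $I_3$, whose blow-up is
$Y_2$. On $Z_1=A\times H^2$ the ideal $I_{123}I_{12}I_{13}I_{23}$ restricts
to $I_2I_3I_{23}^2$, which gives the third row. The last two rows are
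$D_{12}$ and $D_{123}$. Here $D_{12}$ is isomorphic to its proper transform
in $X_4$, because $D_{123}$ is a Cartier divisor in $D_{12}$.
\end{proof}

\section{Main construction}

Fix a coordinate $t=t_0/t_1$ on $\PP^1$ and distinct points
$a_1,a_2,a_3\in\CC$. Identify $S_3$ with the subgroup of $G$ that permutes
them. For a nonzero linear form $\ell$ on $V$, put
\[
H=\ker\ell,\qquad A=\ell^{-1}(1)=\PP V-\PP H,
\]
and use the notation of \S3 for this $A$ and $H$.

\subsection{Charts on $\bP_0$}
We regard a point of $\bP$ as a $V$-valued cubic form $F$ up to scale. Let
$U_\ell\subset\bP$ be the open set where $\ell\circ F$ is nonzero and has
three distinct zeros.

\begin{lemm}\label{slice}
\textup{(1)} All semistable points of $\bP$ are stable. Each $U_\ell$ lies
in $\bP_0$, and each point of $\bP_0$ lies in $U_\ell$ for general $\ell$.

\textup{(2)} Formula \eqref{pf} embeds $X_0$ as an $S_3$-invariant
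subvariety of $U_\ell$, and $U_\ell=G\times_{S_3}X_0$. The base points of a
point of $X_0$ are the $a_i$ with $v_i=0$.
\end{lemm}

\begin{proof}
(1) A maximal torus of $SL(2)$ acts on cubic forms with weights
$3,1,-1,-3$. By the Hilbert--Mumford criterion, stability and semistability
both say that $F$ is not divisible by the square of a linear form. This
holds on $U_\ell$. If $F$ is stable, write $F=gF'$, where $g$ is a
squarefree form and $F'$ has no base point. By Bertini's theorem, for
general $\ell$ the zeros of $\ell\circ F'$ are simple and avoid those of
$g$.

(2) Taking the zeros of $\ell\circ F$ is an equivariant morphism from
$U_\ell$ to the space $G/S_3$ of unordered triples of distinct points.
Hence $U_\ell=G\times_{S_3}X$, where $X$ is the fiber over
$\{a_1,a_2,a_3\}$. On $X$ we scale $F$ so that $\ell\circ F$ equals
$q=\prod_i(t_0-a_it_1)$. The partial fraction expansion of $F/q$ has the
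form \eqref{pf} with $w,v_i\in V$, and the condition $\ell\circ F=q$ says
that $w\in A$ and $v_i\in H$. So $X=X_0$. A base point is a zero of $q$,
and $F(a_i,1)$ is a nonzero scalar times $v_i$.
\end{proof}

\subsection{Blow-ups and blow-downs}\label{global}
For $j=1,2,3$, let $\pi_j:\bP_j\to\bP_{j-1}$ be the blow-up along the proper
transform of $\Sigma^{4-j}$. Define $\bP_5$ to be the blow-up of $\bP_0$
along $\Sigma^1$, and let $\Delta^k\subset\bP_5$ be the reduced preimage of
$\Sigma^k$. Let $\pi_5:\bP_4\to\bP_5$ be the blow-up along $\Delta^3$, and
let $\pi_4:\bP_3'\to\bP_4$ be the blow-up along the proper transform of
$\Delta^2$.

By Lemma \ref{slice}, the map $G\times X_0\to U_\ell$ is an \'etale
$S_3$-cover, and it pulls $\Sigma^k$ back to $G\times\bigcup_{|S|=k}Z_S$.
By (B3) and Proposition \ref{local}, our blow-ups pull back to the products
of $G$ with those of \S3. Therefore
\begin{equation}\label{charts}
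\bP_j|_{U_\ell}=G\times_{S_3}X_j\quad(0\le j\le5),\qquad
\bP_3'|_{U_\ell}=G\times_{S_3}X_5^{[2]}.
\end{equation}
So all these varieties are smooth, as are the centers of
$\pi_1,\dots,\pi_5$. By Proposition \ref{local}, the natural birational map
$\bP_3\dashrightarrow\bP_3'$ is an isomorphism over every $U_\ell$. Hence
$\bP_3=\bP_3'$, and we have the sequence of Theorem \ref{main}, with $\bP_5$
as in Theorem \ref{one}. It remains to identify the quotients.

\subsection{Charts on the Kontsevich spaces}
Let $M_k^\ell\subset M_k$ be the open set of stable maps
$(C,x_1,\dots,x_k,f)$ for which $f^{-1}(\PP H)$ consists of $3-k$ reduced
points, none of them a node or a marked point. We call these points the
\emph{poles}. By Bertini's theorem, a given stable map lies in $M_k^\ell$
for general $\ell$.

Let $\cR_k$ be the stack of such maps together with an ordering
$x_{k+1},\dots,x_3$ of the poles. It is an $S_{3-k}$-torsor over an open
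substack of $\cM_k$, so it is smooth and separated. The group
$S_k\times S_{3-k}\subset S_3$ acts on $\cR_k$ by relabeling the $x_i$. It
also acts on the subspace $\{v_1=\dots=v_k=0\}$ of $X_0$, and hence on
$Y_k$, which is the blow-up of this subspace along $\prod_{i>k}I_i$.

To a point $(w,(L_i,v_i)_{i>k})$ of $Y_k$ we associate the following map.
\begin{itemize}
\item[$(*)$] Take $f=w+\sum_{i>k}v_i/(t-a_i)$ on $\PP^1$. For each $i>k$
with $v_i=0$, attach at $a_i$ a tail that maps isomorphically onto the line
joining $f(a_i)\in A$ to $L_i\in\PP H$, and let $x_i$ be the pole on this
tail. For all other $i$, let $x_i=a_i$.
\end{itemize}
This map is stable. Indeed, if the original $\PP^1$ is contracted, then each
$a_i$ is a node or a marked point.

\begin{prop}\label{chart}
The rule $(*)$ defines an $S_k\times S_{3-k}$-equivariant isomorphism
$Y_k\cong\cR_k$. In particular, $M_k^\ell\cong Y_k/S_{3-k}$.
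\end{prop}

\begin{proof}
We first put the maps $(*)$ in a family. Let $\cL_i$ be the line bundle on
$Y_k$ with fiber $L_i$. In the fiber product over $Y_k$ of
$\PP^1\times Y_k$ and the bundles $\PP(\cL_i\oplus\cO)$, with fiber
coordinates $[y_i:z_i]$, define $\cC$ by
\[
(t_0-a_it_1)\,y_i=t_1z_i\,v_i\qquad(k<i\le3).
\]
Where $t\ne a_i$, the $i$th equation simply says $y_i/z_i=v_i/(t-a_i)$.
Near $t=a_i$ we can therefore eliminate all the other bundles. After
trivializing $\cL_i$, we are left with the single scalar equation
$(t-a_i)y_i=v_iz_i$. Thus $\cC\to Y_k$ is a flat family of nodal curves,
with a tail at $a_i$ exactly where $v_i=0$.

Map $\cC$ to $\PP V$ by $w+\sum_{i>k}y_i/z_i$. This is regular with values
in $A$ away from the loci $t=a_i$, $i>k$. Near such a locus it is
represented by the vector
\[
y_i+z_i\Bigl(w+\sum_{j>k,\ j\ne i}\frac{v_j}{t-a_j}\Bigr).
\]
The form $\ell$ takes the value $z_i$ on this vector, and where $z_i=0$ the
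vector is $y_i\ne0$. So the map is a morphism, and its poles are the
sections $x_i=\{z_i=0\}$. With the markings $x_i=\{t=a_i\}$ for $i\le k$,
the fibers are the maps $(*)$. We obtain a morphism $Y_k\to\cR_k$.

Conversely, let $(C,x_1,x_2,x_3,f)$ be a point of $\cR_k$. Since $C$ is a
tree, it has a unique component $C_0$ such that the retraction $C\to C_0$
keeps the three $x_i$ distinct. There is a unique identification
$C_0=\PP^1$ that sends their images to $a_1,a_2,a_3$.

Let $T$ be a connected component of $\overline{C-C_0}$. It contains at most
one $x_i$. A component of $C$ without poles is contracted, so by stability
every end component of $C$ lying in $T$ carries a pole. There is thus only
one such end, and $T$ is a chain. Any other component of the chain would
have two nodes and no $x_i$, and would be unstable. Hence $T$ is
irreducible and carries exactly one pole $x_i$. It is attached at $a_i$ and
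maps isomorphically onto a line.

The restriction $f|_{C_0}$ is an $A$-valued rational function. Its poles are
simple, and they are the $a_i$ with $i>k$ at which there is no tail. So
$f|_{C_0}=w+\sum_{i>k}v_i/(t-a_i)$ for unique $w\in A$ and $v_i\in H$, and
$v_i=0$ exactly when there is a tail at $a_i$. Put $L_i=f(x_i)$, which is
the line spanned by $v_i$ if $v_i\ne0$. Then our map arises by $(*)$ from
$(w,(L_i,v_i)_{i>k})$, and from no other point of $Y_k$. It has no
nontrivial automorphism, since an automorphism fixes three points of $C_0$
and $f$ embeds the tails.

It follows that $\cR_k$ is a smooth algebraic space. It is finite over
$M_k^\ell$, so it is a scheme. Then $Y_k\to\cR_k$ is a bijective morphism of
smooth complex varieties, hence an isomorphism by Zariski's main theorem.

Equivariance can be checked on the dense open set without tails. There
$\sigma$ acts on $Y_k$ by $f\mapsto f\circ\sigma^{-1}$, and $\sigma$ itself
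is an isomorphism from $(\PP^1,(a_{\sigma^{-1}(i)})_i,f)$ to
$(\PP^1,(a_i)_i,f\circ\sigma^{-1})$.
\end{proof}

\subsection{The quotient and the centers}
We now finish the proof of Theorems \ref{main} and \ref{one}. Each
identification is made chart by chart and glued as follows. We will have
two reduced separated schemes $Q$ and $N$, covered by irreducible open sets
$Q^\ell$ and $N^\ell$, and isomorphisms $\theta_\ell:Q^\ell\to N^\ell$.
Every point lies in the chart of a general $\ell$. So any two points share a
chart, and $Q$ and $N$ are irreducible. If the $\theta_\ell$ all define the
same rational map, then this map and its inverse are regular everywhere,
and $Q\cong N$.

\medskip\noindent\emph{The quotient of $\bP_5$.}
By \eqref{charts} and Proposition \ref{chart},
\[
(\bP_5|_{U_\ell})/G=Y_0/S_3\cong M_0^\ell .
\]
On tuples without base points this isomorphism is $\bar\psi_0$. Hence
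$\bar\psi_0$ induces $\bP_5/G\cong M_0$. If $n=2$, then $\tH=H$, so
$\bP_5=\bP_0$ and $\bar\psi_0$ is an isomorphism.

\medskip\noindent\emph{The centers of $\pi_1,\pi_2,\pi_3$.}
In each row of Proposition \ref{local}, $S_3$ permutes the disjoint
components of the center transitively. Over $U_\ell$, the $G$-quotient of
the center is therefore the listed component modulo its stabilizer
$S_k\times S_{3-k}$. For the first three rows, Proposition \ref{chart}
gives
\[
Y_3/S_3\cong M_3^\ell,\qquad Y_2/S_2\cong M_2^\ell/S_2,\qquad
(\Bl_{\{v_2=v_3=0\}}Y_1)/S_2\cong\Bl M_1^\ell .
\]
The last blow-up is along the locus of three components, since by $(*)$
this locus is $\{v_2=v_3=0\}$ in $\cR_1=Y_1$. On the dense open set of
tuples with exactly $k$ base points, each of these isomorphisms divides the
tuple by its common factor and marks the $k$ base points, without ordering
them. This rule does not depend on $\ell$. So the isomorphisms glue, which
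proves (1), (2) and (3).

\medskip\noindent\emph{The centers of $\pi_4,\pi_5$.}
For $k=2,3$, let $B_k\to M_k$ be the fiber product of the pull-backs of
$\PP T_{\PP V}$ under the $k$ evaluation maps. It is a
$(\PP^{n-2})^k$-bundle with an action of $S_k$. Its points are stable maps
together with a line through the image of each marked point. Over
$M_k^\ell=Y_k$ these images lie in $A$, so each line is determined by its
intersection with $\PP H$. Thus
\[
B_k|_{M_k^\ell}\cong(\PP H)^k\times Y_k=D_{\{1,\dots,k\}}\subset Y_0=\cR_0 .
\]
By $(*)$, this isomorphism attaches the $i$th line at the $i$th marked point
and gives its pole the label $i$. It is therefore $S_k$-equivariant. By the
last two rows of Proposition \ref{local}, it identifies
$(B_k|_{M_k^\ell})/S_k$ with the quotient of the center over $U_\ell$.

The quotient of the center maps birationally onto $\Delta^k/G\subset M_0$.
The composite map from $(B_k|_{M_k^\ell})/S_k$ to $M_0$ attaches the lines,
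so it does not depend on $\ell$. Hence the isomorphisms glue, and the
quotients of the centers of $\pi_4$ and $\pi_5$ are $B_2/S_2$ and $B_3/S_3$.
Since $S_3$ acts trivially on $M_3=\PP^{n-1}$, the latter is a
$(\PP^{n-2})^3/S_3$-bundle over $\PP^{n-1}$. This proves (4) and (5).
\qed

\begin{rema}
We also recover the consequence, noted in \cite{KM}, that $M_0$ is the GIT
quotient of a smooth rational projective variety. Blow up $\bP$ along the
closure of $\Sigma^1$, and take a projective equivariant resolution that is
an isomorphism over the smooth locus \cite[Chapter 3]{Ko}. The resulting
morphism $\pi:\widehat\bP\to\bP$ satisfies $\pi^{-1}(\bP_0)=\bP_5$. By
\cite[Theorem 2.1]{Re}, there is an ample linearization with
$\pi^{-1}(\bP^s)\subset\widehat\bP^s\subset\widehat\bP^{ss}\subset
\pi^{-1}(\bP^{ss})$. Both ends equal $\bP_5$, so
$\widehat\bP\git SL(2)\cong M_0$.
\end{rema}

\begin{thebibliography}{99}

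\bibitem{BM} K. Behrend and Yu. Manin. {\em Stacks of stable maps and
Gromov--Witten invariants.} Duke Math. J. {\bf 85} (1996), 1--60.

\bibitem{BO} K. Behrend and A. O'Halloran. {\em On the cohomology of stable
map spaces.} Invent. Math. {\bf 154} (2003), 385--450. arXiv:math/0202288.

\bibitem{DP} C. De Concini and C. Procesi. {\em Wonderful models of subspace
arrangements.} Selecta Math. {\bf 1} (1995), 459--494.

\bibitem{FP} W. Fulton and R. Pandharipande. {\em Notes on stable maps and
quantum cohomology.} Proc. Sympos. Pure Math. {\bf 62}, Part 2 (1997),
45--96.

\bibitem{Ha} R. Hartshorne. {\em Algebraic geometry.} Graduate Texts in
Mathematics 52, Springer, 1977.

\bibitem{KM} Y.-H. Kiem and H.-B. Moon. {\em Moduli space of stable maps to
projective space via GIT.} arXiv:0711.4929.

\bibitem{Ki} F. Kirwan. {\em Partial desingularisations of quotients of
nonsingular varieties and their Betti numbers.} Ann. of Math. {\bf 122}
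(1985), 41--85.

\bibitem{Ko} J. Koll\'ar. {\em Lectures on resolution of singularities.}
Annals of Mathematics Studies 166, Princeton University Press, 2007.

\bibitem{Li} L. Li. {\em Wonderful compactification of an arrangement of
subvarieties.} Michigan Math. J. {\bf 58} (2009), 535--563.
arXiv:math/0611412.

\bibitem{GIT} D. Mumford, J. Fogarty and F. Kirwan. {\em Geometric invariant
theory.} Third edition, Springer, 1994.

\bibitem{MM} A. Musta\c{t}\v{a} and M. A. Musta\c{t}\v{a}. {\em Intermediate
moduli spaces of stable maps.} Invent. Math. {\bf 167} (2007), 47--90.
arXiv:math/0409569.

\bibitem{Pa} A. E. Parker. {\em An elementary GIT construction of the moduli
space of stable maps.} Illinois J. Math. {\bf 51} (2007), 1003--1025.
arXiv:math/0604092.

\bibitem{Re} Z. Reichstein. {\em Stability and equivariant maps.} Invent.
Math. {\bf 96} (1989), 349--383.

\bibitem{St} The Stacks Project Authors. {\em The Stacks Project.}
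stacks.math.columbia.edu.

\end{thebibliography}
\end{document}
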